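# A short proof of the threshold theorem for maximal operators on the infinite-dimensional torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosz, Martínez-Perales, Paternostro, Rela and Roncal determined the exponents $q$ for which certain maximal operators on $\mathbb T^\omega$ are of restricted weak type $(q,q)$. We prove their theorem in about a page, by Hölder's inequality and a counting argument. The proof needs no tail or moment theorem for independent random variables. For $q>1$ it gives strong type $(q,q)$ under the same hypothesis.

## 1. The theorem

### Setting

Let $\mathbb T^\omega$ be the product of countably many circles $\mathbb T=\mathbb R/\mathbb Z$, with Haar probability measure $|\cdot|$. For a family $\mathcal B$ of sets of positive measure, write
$$
\langle f\rangle_R=\frac1{|R|}\int_R f,\qquad M^{\mathcal B}f=\sup_{R\in\mathcal B}\,\langle|f|\rangle_R\,\mathbf 1_R .
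$$
The operator $M^{\mathcal B}$ is of *weak type* $(q,q)$ if, for some constant $C$,
$$
t\,|\{M^{\mathcal B}f\ge t\}|^{1/q}\le C\|f\|_q\qquad(t>0,\ f\in L^q). \tag{1}
$$
Writing $>t$ in place of $\ge t$ gives the same condition. The operator is of *restricted weak type* $(q,q)$ if (1) holds for indicator functions. We put $q'=q/(q-1)$.

The *dyadic cubes* of Rubio de Francia [FR, KMPRR] are the open boxes obtained from $\mathbb T^\omega$ by repeated dyadic bisection, with the coordinates taken in the order
$$
1;\quad 2,1,2;\quad 3,3,1,2,3;\quad 4,4,4,1,2,3,4;\quad\dots
$$
They form the basis $\mathcal R_0$, and their translates form the basis $\mathcal R$.

A dyadic cube has the form $Q=I_1\times\dots\times I_d\times\mathbb T\times\mathbb T\times\cdots$, where the $I_k$ are arcs of length at most $1/2$. Let $0<\varepsilon\le 1/2$ and $1\le l\le d$. The *$(\varepsilon,l)$-configuration around $Q$* is the family $\{Q^{(1)},\dots,Q^{(l)}\}$, where $Q^{(k)}$ is $Q$ translated by $(1-\varepsilon)|I_k|$ in the $k$-th coordinate.

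**Theorem.** *For $j\ge1$, let $S_j$ be an $(\varepsilon_j,l_j)$-configuration around a dyadic cube $Q_j$. Suppose that the sets $E_j=\bigcup_{R\in S_j}R$ are pairwise disjoint. Put*
$$
S=\bigcup_jS_j,\qquad \mathcal R'=\mathcal R_0\cup S,\qquad A_q=\sup_j\varepsilon_jl_j^{1/q},\qquad L=\sup_j l_j .
$$

*(a) For $1<q<\infty$, the operator $M^{\mathcal R'}$ is of restricted weak type $(q,q)$ if and only if $A_q<\infty$. In that case*
$$
\|M^{\mathcal R'}f\|_q\le(1+2q'+A_q)\,\|f\|_q\qquad(f\in L^q). \tag{2}
$$

*(b) The operator $M^{\mathcal R'}$ is of restricted weak type $(1,1)$ if and only if $L<\infty$. In that case it is of weak type $(1,1)$.*

### Previous results

The two equivalences are Theorem 1.4 of Kosz, Martínez-Perales, Paternostro, Rela and Roncal [KMPRR]. The difficult part is the sufficiency of $A_q<\infty$. I know of two earlier proofs.

1. The proof in [KMPRR] makes five reductions and then compares decreasing rearrangements of binomial random variables. It splits into cases at the golden ratio. For $q\ge(1+\sqrt5)/2$ it uses Chebyshev's inequality, and for smaller $q$ it uses Latała's moment estimates [L].

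2. Kosz, Rey and Roncal [KRR] gave a shorter proof, which yields weak type $(q,q)$. They reduce to one configuration and write each level set as the union of a subconfiguration. Following Córdoba and Fefferman [CF], they bound its measure through the $L^{q'}$ norm of the overlap function of that subconfiguration. They evaluate this norm by Latała's theorem and then analyse the resulting formula. Much of that last analysis serves to find the sharp dependence of the weak norm on $q$ and $A_q$. They also prove a sharp $L\log L$ estimate.

### What is new

We apply Hölder's inequality on each cube separately, with the overlap function of the whole family $S$ as a weight. This removes the level sets and the subconfigurations, and leaves one average to estimate. That average is bounded by direct counting, so Latała's theorem is not needed either. One argument covers all $1<q<\infty$.

The conclusion (2) is also stronger than the restricted weak and weak bounds above. I know of no earlier proof of it at a critical exponent. There it cannot be obtained by interpolation, since restricted weak type fails for every smaller exponent.

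The independence of the overlaps was observed in [KMPRR], and the use of the overlap function follows [CF, KRR]. Step 1 below is an instance of Schur's test; dividing by the overlap also appears in de Caen's bound for the probability of a union [dC]. Step 2 uses the classical expansion of a moment over tuples of indices. Steps 3 and 4 are the easy parts of the theorem and follow [KMPRR].

Besides the inequalities of Hölder and Jensen, we quote only Doob's inequalities for the dyadic martingale [W, Chapter 14], as the earlier proofs do:
$$
t\,|\{M^{\mathcal R_0}f\ge t\}|\le\|f\|_1,\qquad \|M^{\mathcal R_0}f\|_q\le q'\|f\|_q\quad(1<q<\infty). \tag{3}
$$
Since $M^{\mathcal R'}f=\max(M^{\mathcal R_0}f,M^Sf)$, the upper bounds reduce to bounds for $M^S$.

## 2. Proof

A configuration around $Q$ consists of cubes of measure $|Q|$ and has two further properties.

**(G1)** The intersection of $Q$ with any $m$ distinct cubes $Q^{(k)}$ has measure $\varepsilon^m|Q|$.

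Indeed, intersecting with $Q^{(k)}$ shortens the $k$-th side by the factor $\varepsilon$ and leaves the other sides unchanged. There is no wrapping around the circle, because $|I_k|\le1/2$.

**(G2)** A point of $Q^{(k)}\setminus Q$ lies in no other cube of the configuration.

Indeed, its $k$-th coordinate is outside $I_k$.

Let $N=\sum_{R\in S}\mathbf 1_R$ be the overlap function. On $E_j$ only the cubes of $S_j$ contribute to this sum, so $1\le N\le l_j$ there.

In Steps 1 and 2, let $1<q<\infty$ and put
$$
s=\frac1{q-1},\qquad K=\sup_{R\in S}\,\langle N^{s}\rangle_R .
$$

### Step 1. Hölder's inequality

On a cube $R\in S$, write $|f|=(|f|N^{-1/q})\,N^{1/q}$. Hölder's inequality gives
$$
\langle|f|\rangle_R^{\,q}\le\langle N^s\rangle_R^{\,q-1}\,\big\langle |f|^q/N\big\rangle_R .
$$
Each point $x$ lies in exactly $N(x)$ cubes of $S$. Hence, if $K<\infty$,
$$
\int(M^Sf)^q\le\sum_{R\in S}|R|\,\langle|f|\rangle_R^{\,q}
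\le K^{q-1}\sum_{R\in S}\int_R\frac{|f|^q}{N}
\le K^{q-1}\int|f|^q. \tag{4}
$$

### Step 2. Counting

Assume $A_q<\infty$ and let $n=\lceil s\rceil$. Fix $R\in S_j$, and write $Q,\varepsilon,l$ for $Q_j,\varepsilon_j,l_j$.

If $B$ is the intersection of $Q$ with at most $n$ cubes of $S_j$, then
$$
\sum_{k=1}^l|B\cap Q^{(k)}|\le(n+\varepsilon l)\,|B| .
$$
Indeed, each cube already used in $B$ contributes $|B|$, and by (G1) each other cube contributes $\varepsilon|B|$. Apply this to sum successively over $k_n,\dots,k_1$:
$$
\int_{Q\cap R}N^n=\sum_{k_1,\dots,k_n=1}^{l}\big|Q\cap R\cap Q^{(k_1)}\cap\dots\cap Q^{(k_n)}\big|\le(n+\varepsilon l)^n\,|Q\cap R| .
$$
Since $s\le n$, Jensen's inequality gives $\langle N^s\rangle_{Q\cap R}\le(n+\varepsilon l)^s$.

Now $|Q\cap R|=\varepsilon|R|$, and $N=1$ on $R\setminus Q$ by (G2). Using $\varepsilon=(\varepsilon^{q-1})^s$, we obtain
$$
\langle N^s\rangle_R\le1+\varepsilon(n+\varepsilon l)^s=1+(n\varepsilon^{q-1}+\varepsilon^ql)^s\le 1+(n+A_q^q)^s. \tag{5}
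$$
Thus $K<\infty$, and $M^S$ is bounded on $L^q$ by (4).

For the explicit constant, note that $s/q'=1/q$ and $n\le s+1=q'$. Then (4) and (5) give
$$
\|M^S\|_{L^q\to L^q}\le K^{1/q'}\le1+(n+A_q^q)^{1/q}\le1+q'+A_q .
$$
Together with (3), this proves (2), and hence sufficiency in (a).

### Step 3. Sufficiency for $q=1$

If $L<\infty$, then
$$
\int M^Sf\le\sum_{R\in S}\int_R|f|=\int N|f|\le L\|f\|_1 .
$$
By (3), $M^{\mathcal R'}$ is of weak type $(1,1)$ with constant $1+L$.

### Step 4. Necessity

Suppose that $M^{\mathcal R'}$ satisfies (1) for indicator functions. By (G1) and (G2),
$$
|E_j|\ge(1-\varepsilon_j)\,l_j|Q_j|\ge\tfrac12\,l_j|Q_j| . \tag{6}
$$

If $q>1$, take $f=\mathbf 1_{Q_j}$. Then $M^{\mathcal R'}f\ge\varepsilon_j$ on $E_j$, so $C\ge\varepsilon_j(l_j/2)^{1/q}$ for every $j$. Hence $A_q<\infty$.

If $q=1$, take $f=\mathbf 1_U$ with $U=\bigcap_{R\in S_j}R$, which has positive measure by (G1). Then $M^{\mathcal R'}f\ge|U|/|Q_j|$ on $E_j$, so $C\ge|E_j|/|Q_j|\ge l_j/2$ for every $j$. Hence $L<\infty$.

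This completes the proof of the theorem. ∎

## 3. Two complements

### Prescribed ranges of exponents

The following is [KMPRR, Corollary 1.5], with strong type added.

**Corollary.** *Let $1\le q_0<\infty$, and let $J$ be $[q_0,\infty)$ or $(q_0,\infty)$. There is a basis $\mathcal R_0\subset\mathcal R'\subset\mathcal R$ such that, for $1\le q<\infty$, the operator $M^{\mathcal R'}$ is of restricted weak type $(q,q)$ exactly when $q\in J$. It is bounded on $L^q$ for all $q\in J\setminus\{1\}$, and trivially on $L^\infty$.*

*Proof.* Any sequence of parameters $(\varepsilon_j,l_j)$ can be realized with disjoint sets $E_j$. Put $d_j=l_j+j$ and take
$$
Q_j=(2^{-j},\,2^{-j}+2^{-d_j})\times(0,2^{-d_j})^{d_j-1}\times\mathbb T\times\mathbb T\times\cdots .
$$
This is a dyadic cube, reached after $d_j^2$ bisections. The set $E_j$ lies in the slab $\{2^{-j}<x_1<2^{-j+1}\}$, and these slabs are disjoint.

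Now apply the theorem with $\varepsilon_j=2^{-j}$ and
$$
l_j=\begin{cases}
1&\text{if }J=[1,\infty),\\
\lceil 2^{jq_0}\rceil&\text{if }J=[q_0,\infty)\text{ and }q_0>1,\\
\lceil j\,2^{jq_0}\rceil&\text{if }J=(q_0,\infty).
\end{cases}
$$
In the first case $L$ and all $A_q$ are finite. In the other two cases $L=\infty$, and $\varepsilon_j^ql_j$ is comparable to $2^{j(q_0-q)}$ and to $j\,2^{j(q_0-q)}$, respectively. ∎

The choice $\varepsilon_j=1/2$, $l_j=j$ likewise recovers [KMPRR, Corollary 1.3]: the operator $M^{\mathcal R}$ is not of restricted weak type $(q,q)$ for any finite $q$.

### Step 1 loses at most a factor $2^{1/q}$

Write $\|M^S\|_{L^q\to L^{q,\infty}}$ for the best constant in (1).

**Proposition.** *Under the hypotheses of the theorem, for $1<q<\infty$,*
$$
2^{-1/q}K^{1/q'}\le\|M^S\|_{L^q\to L^{q,\infty}}\le\|M^S\|_{L^q\to L^q}\le K^{1/q'} .
$$

*Proof.* The middle inequality is Chebyshev's, and the last is (4).

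For the first, fix $j$. By (G1), the cubes of $S_j$ cut out independent events of equal probability in $Q_j$. Together with (G2), this shows that $\langle N^s\rangle_R$ has the same value $K_j$ for all $R\in S_j$.

Take $f=N^s\mathbf 1_{E_j}$. Then $M^Sf=K_j$ on $E_j$. Since $sq=s+1$,
$$
\|f\|_q^q=\int_{E_j}N\cdot N^s=\sum_{R\in S_j}\int_RN^s=l_j|Q_j|K_j .
$$
By (6), the best constant in (1) is at least $K_j|E_j|^{1/q}/\|f\|_q\ge2^{-1/q}K_j^{1/q'}$. Take the supremum over $j$. ∎

The weak and strong norms of $M^S$ therefore agree up to a factor of $2$, uniformly in all parameters. In particular, the sharp weak-type $(q,q)$ bounds of [KRR, Theorem 1.2] also hold for the strong norm.
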